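\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\then}{\mathbin{\triangleright}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\wLP}{\omega_{\mathrm{LP}}}

\title{Analysis of Unambiguous Automata\\ in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Markov chain with state set $S$ can be model checked against an unambiguous B\"uchi automaton with state set $Q$ in $O(|Q|^\kappa|S|^\kappa)$ expected arithmetic operations, for every $\kappa$ above the exponent of matrix multiplication. For every $\kappa>9/4$ the same bound holds deterministically. This removes both the cubic and the quartic term from the bound of Kiefer and Widdershoven, leaving only the cost of solving the underlying linear system. The method rests on an integrality property of unambiguous automata and on a fast algorithm for the subspace generated by a vector under non-commuting matrices.
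\end{abstract}

\section{Introduction}

How long does it take to find the probability that a Markov chain produces a word accepted by a given B\"uchi automaton? For nondeterministic automata the problem is PSPACE-complete~\cite{CY}. For deterministic ones it comes down to a system of linear equations. Unambiguous automata, in which no word has two accepting runs, lie in between. They can be exponentially smaller than deterministic automata, yet Baier et al.~\cite{CAV,JCSS} showed that they admit a polynomial-time algorithm. There is still a natural linear system, but it does not determine the answer.

\begin{example}\label{ex:intro}
The following automaton from~\cite{KW} serves as our running example. Its states are $q_0,\dots,q_3$, of which $q_0$ is initial and accepting, and its transition matrices are
\[
M(a)=\begin{pmatrix}0&1&0&0\\1&0&0&0\\0&0&0&1\\0&0&1&0\end{pmatrix},\qquad
M(b)=\begin{pmatrix}0&0&0&0\\0&1&0&1\\1&0&1&0\\0&0&0&0\end{pmatrix}.
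\]
Draw letters by tossing a fair coin, and let $\vec z$ list the acceptance probabilities of the four states. Then $\vec z=\frac12(M(a)+M(b))\vec z$. This tells us only that $\vec y=(1,2,2,1)^\top$ equals $\beta\vec z$ for some~$\beta$.
\end{example}

The missing information is an equation $\vec\mu^\top\vec z=1$, and such a vector $\vec\mu$ is called a \emph{normaliser}. In all previous algorithms, finding it is the most expensive step in terms of the automaton.

Baier et al.\ find a normaliser by constructing a set of states called a \emph{cut}. Kiefer and Widdershoven~\cite{KW} showed that, for a fixed Markov chain and an automaton with state set~$Q$, this takes time $O(|Q|^5)$. Building on work of Protasov and Voynov~\cite{PV}, they gave an $O(|Q|^4)$ algorithm. It has two parts: a cubic computation of an affine space~$\cF$, and a search of the product of the automaton with itself. The search is responsible for the quartic term, and they asked whether this term can be avoided. Kiefer and Ryzhikov~\cite{KR} developed these methods further to compute the rank of an unambiguous automaton, also in quartic time.

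The sparse product construction of Chistikov and Rino~\cite{CR} can be applied to the search, and brings the total down to $O(|Q|^3)$. This is the best bound we know how to derive from the literature. Our aim is to make a normaliser as cheap as solving the linear system, which requires new ideas for both parts.

The first idea is that the search is unnecessary, because the space $\cF$ already determines the scale.

\begin{example}\label{ex:scale}
In Example~\ref{ex:intro}, the vectors $M(w)\vec y$ for $w\in\{a,b\}^*$ affinely span the line
\[\cF=\{(x,\,3-x,\,3-x,\,x)^\top\mid x\in\R\}.\]
The largest number by which $\cF$ can be divided so that the result contains an integer point is~$3$. The largest entry of a nonnegative point of $\cF$ is also~$3$. Indeed, $\beta=3$ and $\vec z=\frac13(1,2,2,1)^\top$.
\end{example}

Both descriptions of $\beta$ hold in general. The first leads to a randomised algorithm based on greatest common divisors, and the second to a deterministic algorithm based on linear programming.

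The second idea concerns the computation of~$\cF$. Here one needs the smallest subspace of $\R^n$ that contains a given vector and is invariant under given matrices. The standard algorithm~\cite{Tzeng} may need $n$ matrix--vector products, each depending on the previous one. Fast matrix multiplication is known to help for a single matrix~\cite{KG} and for commuting matrices~\cite{NS}. We handle arbitrary matrices by adding polylogarithmically many \emph{shortcut} matrices, after which products of logarithmic length span the whole matrix algebra. The construction iterates a rank concentration argument from polynomial identity testing~\cite{ASS,FSS,GKST}. We have not found this result elsewhere, and it is the main technical contribution of the paper.

For a fixed Markov chain the resulting runtime is $O(|Q|^{9/4+\varepsilon})$, by the current bounds on matrix multiplication. Section~\ref{sec:alg} treats arbitrary Markov chains. Section~\ref{sub:system} recalls the linear system, and Section~\ref{sub:cocuts} establishes the structure behind Example~\ref{ex:scale}. Section~\ref{sub:shortcuts} constructs the shortcuts. Sections \ref{sub:lattice} and~\ref{sub:lp} give the two ways of finding a normaliser, and Section~\ref{sec:disc} discusses the results. Two routine proofs are in the appendix.

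\section{Preliminaries}

Our notation follows~\cite{KW}.

\paragraph{Finite automata.}
We write a B\"uchi automaton as $\cA=(Q,\Sigma,\delta,Q_0,F)$ with $\delta:Q\times\Sigma\to2^Q$. A run starts in $Q_0$ and is accepting if it visits $F$ infinitely often. The language of $\cA$ is $\cL(\cA)$, and $\cA_q$ is $\cA$ with $Q_0$ replaced by $\{q\}$. A \emph{UBA} is a B\"uchi automaton with at most one accepting run per word. By $|\delta|\le|Q|^2$ we denote the number of pairs of states joined by a transition.

We delete all states that are unreachable or have an empty language, which takes time $O(|Q|^2|\Sigma|)$. Afterwards a UBA has no \emph{diamonds}, i.e., no two runs on the same finite word with the same first and the same last state. Indeed, such runs would extend to two accepting runs on one word.

\paragraph{Vectors and matrices.}
The characteristic vector of a set $T$ is $[T]$, and $[e]$ abbreviates $[\{e\}]$. Subscripts such as $\vec v_T$ and $B_{T,T}$ denote restrictions. We identify a nonnegative matrix with the graph of its positive entries, and so speak of its strongly connected components (SCCs). For a set $\cG$ of square matrices, $\cG^j$ is the set of products of $j$ elements of~$\cG$.

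\paragraph{Markov chains.}
A Markov chain $\cM=(S,M)$ consists of a finite set $S$ and a stochastic matrix~$M$, whose edge set we call~$E$. An initial distribution $\iota$ or an initial state $s$ gives a probability measure $\Pr^\cM_\iota$ or $\Pr^\cM_s$ on~$S^\omega$.

\paragraph{Solving linear systems.}
As in~\cite{KW}, arithmetic operations and comparisons have unit cost. We do not assume rounding or integer division as primitives. Let $\omega$ be the exponent of matrix multiplication, and fix $\kappa>\omega$. Images and kernels of $n\times n$ matrices can be computed in time $O(n^\kappa)$~\cite{IMH}. Hence so can solutions of linear systems, sums and intersections of subspaces, and orthogonal complements and projections. The notation $\tO$ hides polylogarithmic factors.

\paragraph{Solving linear programs.}
Let $\alpha$ be the dual exponent of matrix multiplication, and put
\[\wLP:=\max\{\omega,\ 13/6,\ (5-\alpha)/2\}.\]
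The bounds $\omega<2.373$~\cite{LG} and $\alpha>0.31$~\cite{LGU} give $\wLP<2.373$. The recent bounds $\omega\le9/4$~\cite{OAI} and $\alpha\ge1/2$~\cite{Uz} give $\wLP\le9/4$; see also~\cite{ABZ}. The following solver is used only in Section~\ref{sub:lp}. Its unit-cost operations include square roots and exponentials.

\begin{theorem}[van den Brand~{\cite[Theorem 1.1 and the subsequent remark]{vdB}}]\label{thm:lp}
Consider a linear program $\min\{\vec c^{\,\top}\vec x\mid A\vec x=\vec b,\ \vec x\ge\vec0\}$ with $n$ variables and no redundant constraints, whose feasible points satisfy $\|\vec x\|_1\le R$. Given $\varepsilon\in(0,1]$, a deterministic algorithm finds in time $n^{\wLP+o(1)}\log(n/\varepsilon)$ a vector $\vec x\ge\vec0$ such that $\vec c^{\,\top}\vec x$ exceeds the optimum by at most $\varepsilon\|\vec c\|_\infty R$, and $\|A\vec x-\vec b\|_1\le\varepsilon\bigl(R\sum_{i,j}|A_{i,j}|+\|\vec b\|_1\bigr)$.
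\end{theorem}

\section{Algorithms}\label{sec:alg}

The main theorem of~\cite{KW} bounds the cost of model checking a Markov chain against a UBA by
\[O\bigl(|Q|^\kappa|S|^\kappa+|Q|^3|E|+|\delta|^2|E|\bigr).\]
We remove the second and the third term.

\begin{theorem}\label{thm:main}
Let $\kappa>\omega$. For a Markov chain $\cM=(S,M)$, an initial distribution $\iota$, and a UBA $\cA=(Q,S,\delta,Q_0,F)$, the exact value of $\Pr^\cM_\iota(\cL(\cA))$ can be computed
\begin{enumerate}
\item[(a)] by a Las Vegas algorithm in expected time $O(|Q|^\kappa|S|^\kappa)$;
\item[(b)] by a deterministic algorithm in time $O(|Q|^\kappa|S|^\kappa)$, provided that $\kappa>\wLP$. In particular, this holds for every $\kappa>9/4$.
\end{enumerate}
\end{theorem}

The proof is completed at the end of Section~\ref{sub:lp}.

\subsection{The Basic Linear System}\label{sub:system}

This subsection collects what we need from \cite{JCSS} and~\cite{KW}. Define a matrix $B$ and a vector $\vec z$, both indexed by $Q\times S$, by
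\[
B_{\langle q,s\rangle,\langle r,t\rangle}=\begin{cases}M_{s,t}&\text{if }r\in\delta(q,s)\\0&\text{otherwise,}\end{cases}
\qquad\qquad \vec z_{\langle q,s\rangle}=\Pr\nolimits^\cM_s(\cL(\cA_q)).
\]
Then $\vec z=B\vec z$, and the value we seek is $\sum_{q\in Q_0}\sum_{s\in S}\iota(s)\vec z_{\langle q,s\rangle}$. An SCC $D$ of $B$ is \emph{recurrent} if $B_{D,D}$ has spectral radius~$1$, and \emph{accepting} if it meets $F\times S$. If $D$ is both, a \emph{$D$-normaliser} is a vector $\vec\mu$ with $\vec\mu^\top\vec z_D=1$.

\begin{proposition}[{\cite[Section~3.1]{KW}}]\label{prop:reduction}
The accepting recurrent SCCs can be found in time $O(|Q|^\kappa|S|^\kappa)$. Given a normaliser for each of them, $\Pr^\cM_\iota(\cL(\cA))$ can be computed within the same time.
\end{proposition}

From now on we fix an accepting recurrent SCC~$D$. A \emph{fibre over $s$} is a subset of $D\cap(Q\times\{s\})$. For a fibre $f$ over $s$ and a state $t$ with $M_{s,t}>0$, let $f\then t$ be the set of successors of elements of $f$ in $B_{D,D}$ that lie over~$t$. Iterating this defines $f\then w$ whenever $sw$ is a path in~$M$. For $e\in D$ we write $e\then w$ for $\{e\}\then w$. A \emph{cut} is a fibre $c=e\then v$ such that $c\then w$ is nonempty whenever it is defined. If $c$ is a cut, then so is every $c\then w$.

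\begin{lemma}[\cite{JCSS}; see {\cite[Sections~3.1--3.3]{KW}}]\label{lem:known}
The vector $\vec z_D$ is strictly positive and spans the kernel of $I-B_{D,D}$. A cut exists, and every cut $c$ satisfies $[c]^\top\vec z_D=1$.
\end{lemma}

So we can compute in time $O(|D|^\kappa)$ a vector $\vec y=\beta\vec z_D$, where $\beta>0$ is unknown.

\subsection{Cuts and Co-Cuts}\label{sub:cocuts}

Fix $d\in D$, and let $s$ be its second component. Put $K=D\cap(Q\times\{s\})$ and $k=|K|$. Call $w\in S^*$ a \emph{continuation} if $sw$ is a path in~$M$. For a continuation $w$ define $\vec z(w)\in\R^K$ by
\[\vec z(w)_e=[e\then w]^\top\vec z_D .\]
The empty word gives $\vec z_K$. Let $V\subseteq\R^K$ be the span of all $\vec z(w)$.

Let $\Delta(t)\in\{0,1\}^{D\times D}$ be the adjacency matrix of those edges of $B_{D,D}$ that end over~$t$, and extend $\Delta$ multiplicatively to words. As there are no diamonds, we have $[e]^\top\Delta(w)=[e\then w]^\top$ for $e\in K$ and continuations~$w$. Hence $\vec z(w)=(\Delta(w)\vec z_D)_K$.

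We call a vector $\vec z(w)$ a \emph{co-cut} if all its entries are $0$ or~$1$. Co-cuts play the role that maximal columns play in~\cite{KR}.

\begin{lemma}\label{lem:cocut}
\begin{enumerate}
\item[(i)] There is a cut $c\subseteq K$ with $d\in c$, and $[c]^\top\vec z(w)=1$ holds for all continuations~$w$.
\item[(ii)] There is a co-cut $\vec m$ with $\vec m_d=1$.
\item[(iii)] The co-cuts span~$V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $e\then v$ be a cut. As $D$ is strongly connected, $e\in d\then u_1$ for some~$u_1$. Then $d\then u_1v$ contains a cut, so it is one. It is nonempty, so $d\in d\then u_1vu_2$ for some~$u_2$. Put $u=u_1vu_2$ and $c=d\then u$. By Lemma~\ref{lem:known},
\[[c]^\top\vec z(w)=[d]^\top\Delta(uw)\vec z_D=[c\then w]^\top\vec z_D=1.\]

(ii) Call a continuation $w$ \emph{decisive} if, for each $e\in K$, the fibre $e\then w$ is a cut or empty. In this case $\vec z(w)$ is a co-cut by Lemma~\ref{lem:known}. If some $e\then w$ is not a cut, then by definition we can make it empty by extending~$w$. Under this extension cuts remain cuts and empty fibres remain empty. Treating the elements of $K$ in turn, we see that every continuation has a decisive extension. A decisive extension of $u$ yields~$\vec m$.

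(iii) Let $\vec x$ be orthogonal to all co-cuts. There are only finitely many vectors $\vec z(w)$, so we can choose $w$ to maximise $|\vec x^\top\vec z(w)|$. If $sw$ ends in $r$, then $\vec z_D=B_{D,D}\vec z_D$ gives
\[\vec z(w)=\sum_{t:\,M_{r,t}>0}M_{r,t}\,\vec z(wt).\]
This is a convex combination with positive coefficients, so each $wt$ attains the maximum too. By induction every extension of $w$ does, including a decisive one. Thus the maximum is~$0$, and $\vec x$ is orthogonal to~$V$.
\end{proof}

We fix $c$ and $\vec m$ as in the lemma. They occur only in the analysis and are never computed. For $\vec v\in V$ we call $\ell(\vec v):=[c]^\top\vec v$ the \emph{weight} of~$\vec v$. Every $\vec z(w)$ has weight~$1$. Let $V_0\subseteq V$ be the space of vectors of weight~$0$.

\begin{example}\label{ex:cocut}
Take the automaton of Example~\ref{ex:intro} and the Markov chain on $\{a,b\}$ with all transition probabilities~$\frac12$. The accepting recurrent SCC consists of $K=Q\times\{a\}$ together with $\langle q_1,b\rangle$ and $\langle q_2,b\rangle$. For $d=\langle q_0,a\rangle$ we may take $[c]=(1,0,1,0)^\top$. The co-cuts are $\vec z(b)=(1,0,0,1)^\top$ and $\vec z(ab)=(0,1,1,0)^\top$. So $V$ consists of the vectors $(x,x',x',x)^\top$, and such a vector has weight $x+x'$.
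\end{example}

\subsection{Calculating Invariant Subspaces Using Shortcuts}\label{sub:shortcuts}

We now compute $V$, together with $\ell$ up to a positive factor. For a set $\cG$ of $n\times n$ matrices, the \emph{closure} of a vector is the smallest subspace that contains it and is invariant under~$\cG$.

\begin{proposition}\label{prop:closure}
Given a set $\cG$ of integer $n\times n$ matrices and a vector $\vec v\in\R^n$, a basis of the closure of $\vec v$ can be computed in time $\tO(|\cG|\,n^\kappa)$. This can be done deterministically. It can also be done, in that expected time, by a Las Vegas algorithm whose auxiliary matrices have entries of polynomial bit length.
\end{proposition}

\begin{example}
Fix a word $w_1\cdots w_{n-1}$ over $\{1,2\}$. Let $G_j$ map the unit vector $[i]$ to $[i+1]$ if $w_i=j$, and to $\vec0$ otherwise. The closure of $[1]$ is $\R^n$, but the standard algorithm needs $n-1$ successive steps to find this out. A product of $N$ generic linear combinations of $I,G_1,G_2$ connects $i$ to $i+N$, for all $i\le n-N$ at once. So it acts as a shortcut, whatever the word is.
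\end{example}

Assume $n\ge2$ and $I\in\cG=\{G_1,\dots,G_g\}$, and put
\[\nu=\lfloor2\log_2n\rfloor,\qquad\tau=2\nu+1,\qquad N=\tau^2 .\]
Take indeterminates $x_{i,j}$, and let $X_i=\sum_{j=1}^gx_{i,j}G_j$ for $i=1,\dots,N$. A \emph{pattern} is a product obtained from $P=X_1\cdots X_N$ by replacing some factors with elements of~$\cG$. Its \emph{order} is the number of replaced factors. The next lemma is a form of the low-support rank concentration of \cite{ASS,FSS,GKST}. We include a proof.

\begin{lemma}\label{lem:conc}
Over the field $\Q(x)$ of rational functions in the $x_{i,j}$, every pattern is a linear combination of patterns of order at most~$\nu$.
\end{lemma}

\begin{proof}
Consider a pattern in which $X_i$ is replaced with $G_{j(i)}$ for all $i\in J$, where $|J|>\nu$. It suffices to express it by patterns of smaller order.

For $T\subseteq J$ let $\partial_T=\prod_{i\in T}\partial/\partial x_{i,j(i)}$ and $P_T=\partial_TP$. Then $P_T$ is the pattern in which only the replacements at $T$ are made. Moreover, $\partial_{U'}P_U$ is $P_{U\cup U'}$ if $U\cap U'=\emptyset$, and $0$ otherwise.

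Since $2^{|J|}>n^2$, the matrices $P_T$ satisfy a nontrivial linear relation over $\Q(x)$. Let $T$ be inclusion-maximal among the sets with a nonzero coefficient. Then
\[P_T=\sum_{U\subseteq J,\ U\not\supseteq T}f_U\,P_U\qquad\text{with }f_U\in\Q(x).\]
Apply $\partial_{J\setminus T}$. The left side becomes $P_J$. By the product rule, the right side becomes a linear combination of matrices $P_{U\cup U'}$ with $U\not\supseteq T$ and $U'\subseteq J\setminus T$. Each such set $U\cup U'$ misses an element of~$T$, so it is smaller than~$J$.
\end{proof}

For an integer assignment $\xi$ to the indeterminates, define
\[\cG[\xi]:=\cG\cup\{X_i(\xi)X_{i+1}(\xi)\cdots X_j(\xi)\mid1\le i\le j\le N\}.\]
The new matrices are the \emph{shortcuts}. Let $\gamma$ be the largest absolute value of an entry of a matrix in~$\cG$, and put $\Gamma=\bigl(n^2(gn\gamma)^N\bigr)^{n^2}$.

\begin{lemma}\label{lem:shortcut}
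There is a nonzero polynomial $f\in\Z[x]$ such that $f(\xi)\ne0$ implies
\[\spn\cG^{N}\subseteq\spn\cG[\xi]^{\tau}.\]
It has total degree at most $Nn^2$, degree at most $n^2$ in each variable, and coefficients of absolute value at most~$\Gamma$.
\end{lemma}

\begin{proof}
Let $r=\dim\spn\cG^N$, so $1\le r\le n^2$. The elements of $\cG^N$ are patterns. By Lemma~\ref{lem:conc} there are therefore $r$ patterns of order at most $\nu$ that are linearly independent over $\Q(x)$. Write them as the columns of an $n^2\times r$ matrix, and let $f$ be a nonzero $r\times r$ minor.

If $f(\xi)\ne0$, these patterns evaluate at $\xi$ to $r$ independent elements of $\spn\cG^N$, hence to a basis. Each of them is a product of at most $\nu$ elements of $\cG$ and at most $\nu+1$ shortcuts. Padding with $I$ puts it in $\cG[\xi]^\tau$.

An entry of a pattern is a multilinear polynomial of degree at most $N$, and the absolute values of its coefficients sum to at most $(gn\gamma)^N$. The bounds on $f$ follow by expanding the determinant.
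\end{proof}

The length $\tau$ on the right depends only on~$n$. This is what allows us to apply the lemma repeatedly.

\begin{proof}[Proof of Proposition~\ref{prop:closure}]
Let $j^*\ge0$ be minimal with $\tau^{j^*+1}\ge n$. The algorithm is as follows.
\begin{enumerate}
\item $\cG_0:=\cG\cup\{I\}$
\item for $j=0,\dots,j^*-1$: choose an assignment $\xi$ and put $\cG_{j+1}:=\cG_j[\xi]$
\item $Y:=\spn\{\vec v\}$
\item repeat $\tau$ times: $Y:=\sum_{G\in\cG_{j^*}}GY$
\item return a basis of $Y$
\end{enumerate}
All matrices in $\cG_{j^*}$ lie in the algebra generated by~$\cG$, so $Y$ is always contained in the closure.

Suppose that each $\xi$ is \emph{good}, i.e., not a zero of the polynomial that Lemma~\ref{lem:shortcut} provides for~$\cG_j$. Then
\[\spn\cG_0^{\,\tau^{j+1}}\subseteq\spn\cG_j^{\,\tau}\qquad\text{for }j=0,\dots,j^*.\]
This is trivial for $j=0$. If it holds for $j$, then multiplying $\tau$ copies of it gives
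\[\spn\cG_0^{\,\tau^{j+2}}\subseteq\spn\cG_j^{\,N}\subseteq\spn\cG_{j+1}^{\,\tau}.\]
The closure is spanned by $\cG_0^{\,n}\vec v$, because the increasing chain of spaces $\spn(\cG_0^{\,i}\vec v)$ stabilises within $n$ steps. So $Y$ is the closure.

We have $|\cG_{j^*}|\le|\cG|+1+j^*N^2$, and $j^*$, $\tau$ and $N$ are polylogarithmic in~$n$. Hence steps 2 and~4 take time $\tO(|\cG|\,n^\kappa)$. It remains to choose~$\xi$.

\emph{Random choice.} Draw the entries of $\xi$ uniformly from $\{1,\dots,2j^*Nn^2\}$. By the Schwartz--Zippel lemma~\cite{Schwartz}, all $j^*$ choices are good with probability at least~$\frac12$. At the end, check whether $Y$ is invariant under $\cG$, and restart if it is not. Each round multiplies the bit length of the entries by $N$, up to an additive term $O(N\log(n|\cG|))$. As $N^{j^*}<n^2$, the bit length stays polynomial.

\emph{Deterministic choice.} Number the indeterminates $x_0,x_1,\dots$. The Kronecker substitution $x_i=u^{(n^2+1)^i}$ maps distinct monomials of $f$ to distinct powers of~$u$. It therefore turns $f$ into a nonzero integer polynomial with coefficients bounded by~$\Gamma$. By Cauchy's bound, $u=\Gamma+1$ is not a root, so it gives a good~$\xi$. Repeated squaring produces this $\xi$ with $O(gN\log n)$ operations.
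\end{proof}

Applying the proposition to all the matrices $\Delta(t)$ would cost a factor of~$|S|$. However, two matrices suffice.

\begin{lemma}\label{lem:W}
A basis of $W:=\{(\vec v,\ell(\vec v)/\beta)\mid\vec v\in V\}$ can be computed in time $\tO(|D|^\kappa)$, by either of the two methods of Proposition~\ref{prop:closure}.
\end{lemma}

\begin{proof}
Let $S_D=\{s_1,s_2,\dots\}$ be the set of states of $\cM$ that occur in~$D$. All continuations stay in $S_D$, since $c\then w$ is never empty. We work in $\R^D\times\R^{S_D}$, which has dimension at most $2|D|$.

Let $A$ be block diagonal, with the zero-one adjacency matrices of $B_{D,D}$ and $M_{S_D,S_D}$ as blocks. For $t\in S_D$ let $P_t$ be the projection onto the coordinates in $D\cap(Q\times\{t\})$ and the coordinate~$t$. Put $L=\sum_i iP_{s_i}$. Compute the closure $Y$ of $(\vec y,\vec1)$ under $\{A,L\}$.

By interpolation, each $P_t$ is a polynomial in~$L$. Also $\sum_tP_t=I$. Hence $Y$ is spanned by the vectors
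\[P_{t_0}\,AP_{t_1}\cdots AP_{t_j}\,(\vec y,\vec1)\qquad(j\ge0,\ t_0,\dots,t_j\in S_D),\]
and $P_sY$ is spanned by those with $t_0=s$. Such a vector is zero unless $w=t_1\cdots t_j$ is a continuation. If $w$ is one, the vector is $(\beta\vec z(w),1)$, padded with zeros. Since $\ell(\vec z(w))=1$, these vectors span~$W$.
\end{proof}

From $W$ we obtain bases of $V$ and $V_0$, as well as the function $\ell/\beta$.

\subsection{Calculating $D$-Normalisers Using Lattices}\label{sub:lattice}

Integer vectors in $V$ have integer weight, and co-cuts have weight~$1$. So $\ell(V\cap\Z^K)=\Z$, and this property fixes the scale of~$\ell$. To exploit it we sample a few integer vectors whose weights are likely to be coprime. The sampling, and the use of a dual certificate, follow the approach of Giesbrecht~\cite{Gie} and of Mulders and Storjohann~\cite{MS} to linear Diophantine systems.

We need the following fact about our cost model. Its proof is in Appendix~\ref{app:lattice}.

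\begin{lemma}\label{lem:primitive}
Let a line in $\R^k$ be given by a spanning vector, and suppose it contains a nonzero integer vector with entries bounded by $k^{3k}$. Then an integer vector on the line with coprime entries can be found in time $\tO(k^2)$. The gcd of two integers with $\tO(k)$ bits can be found in time $\tO(k)$.
\end{lemma}

\begin{lemma}\label{lem:sample}
Let $U\subseteq\R^k$ be a subspace such that $U$ or $U^\perp$ has a basis in $\{-1,0,1\}^k$. Let $\varphi:U\to\R$ be linear with $\varphi(U\cap\Z^k)=\Z$. From any basis of $U$, and without knowing $\varphi$, one can sample in time $\tO(k^\kappa)$ a vector $\vec u\in U\cap\Z^k$ with $\|\vec u\|_\infty\le k^{3k}$ such that, for each prime $p$,
\[\Pr\bigl(p\nmid\varphi(\vec u)\bigr)\ge\tfrac14 .\]
\end{lemma}

\begin{proof}
Let $r=\dim U-1$, and draw $R\in\{0,1\}^{r\times k}$ uniformly. If $U\cap\ker R$ is a line, let $\vec u$ be an integer vector on it with coprime entries. Otherwise let $\vec u=\vec0$.

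We first bound $\vec u$, supposing that the intersection is a line. If the columns of a $\{-1,0,1\}$-matrix $H$ form a basis of $U$, then the line is $H\ker(RH)$. By Cramer's rule it contains a nonzero integer vector with entries at most $k\cdot r!\,k^r\le k^{3k}$. If instead $U^\perp$ has such a basis, the line is the kernel of a $(k-1)\times k$ matrix over $\{-1,0,1\}$, and Cramer's rule gives the bound~$k!$. So Lemma~\ref{lem:primitive} applies.

Now fix a prime~$p$. The lattice $\Lambda=\ker\varphi\cap\Z^k$ has rank~$r$. Let the columns of $H_0$ be a basis of~$\Lambda$. They are independent modulo~$p$, because $\vec x\in\Z^k$ and $p\vec x\in\Lambda$ imply $\vec x\in\Lambda$.

A subspace of $\mathbb F_p^k$ of codimension $i$ contains at most $2^{k-i}$ zero-one vectors, since some $k-i$ coordinates determine the others. Hence, given that the first $r-i$ rows of $RH_0$ are independent modulo~$p$, the next row lies in their span with probability at most $2^{-i}$. It follows that $p\nmid\det(RH_0)$ holds with probability at least $\prod_{i\ge1}(1-2^{-i})>\frac14$.

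In this event $R$ has rank $r$ on~$U$, so $U\cap\ker R$ is a line. Choose $\vec u_1\in U\cap\Z^k$ with $\varphi(\vec u_1)=1$. The integer vector
\[\vec u\,'=\det(RH_0)\,\vec u_1-H_0\operatorname{adj}(RH_0)\,R\vec u_1\]
lies on the line, so it is an integer multiple of~$\vec u$. Therefore $\varphi(\vec u)$ divides $\varphi(\vec u\,')=\det(RH_0)$, and so $p\nmid\varphi(\vec u)$.
\end{proof}

\begin{proposition}\label{prop:lattice}
Given $\vec y$ and $W$, a Las Vegas algorithm computes a $D$-normaliser in expected time $\tO(k^\kappa)$.
\end{proposition}

\begin{proof}
For $\vec\mu\in V_0^\perp$ put $\varphi(\vec\mu)=\vec\mu^\top\vec z_K$. For every $\vec v\in V$ we have $\vec v-\ell(\vec v)\vec z_K\in V_0$, and hence
\begin{equation}\label{eq:product}
\vec\mu^\top\vec v=\varphi(\vec\mu)\,\ell(\vec v).
\end{equation}
In particular $\varphi(\vec\mu)=\vec\mu^\top\vec m$, so $\varphi$ takes integer values on integer vectors. Moreover, $[c]\in V_0^\perp$ and $\varphi([c])=1$. By Lemma~\ref{lem:cocut}(iii), $V$ is spanned by co-cuts and $V_0$ by differences of co-cuts. Thus Lemma~\ref{lem:sample} applies both to $(V,\ell)$ and to $(V_0^\perp,\varphi)$.

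Choose $n_0=O(\log(k+1))$ with $(3/4)^{n_0-1}(3k+1)\log_2k\le\frac12$. Draw independent samples $\vec v_1,\dots,\vec v_{n_0}\in V$ and $\vec\mu_1,\dots,\vec\mu_{n_0}\in V_0^\perp$. By~\eqref{eq:product},
\[\gcd_{i,j}\,\vec\mu_i^\top\vec v_j=\gcd_i\varphi(\vec\mu_i)\cdot\gcd_j\ell(\vec v_j).\]
Compute the left side, and restart unless it is~$1$. If it is~$1$, then $\gcd_j\ell(\vec v_j)=1$, and some $i$ has $\varphi(\vec\mu_i)\ne0$. For each $i$ we then know $|\varphi(\vec\mu_i)|=\gcd_j\vec\mu_i^\top\vec v_j$, and the sign of $\varphi(\vec\mu_i)$ is that of $\vec\mu_i^\top\vec y_K$. Return a vector $\vec\mu_i/\varphi(\vec\mu_i)$, padded with zeros. It is a $D$-normaliser.

It remains to bound the number of restarts. With probability at least $\frac14$ we have $\ell(\vec v_1)\ne0$. As $|\ell(\vec v_1)|\le k^{3k+1}$, this number then has at most $(3k+1)\log_2k$ prime factors. Each of them divides all the other $\ell(\vec v_j)$ with probability at most $(3/4)^{n_0-1}$. So $\gcd_j\ell(\vec v_j)=1$ holds with probability at least~$\frac18$. The same argument applies to the $\varphi(\vec\mu_i)$. Hence each attempt succeeds with probability at least~$\frac1{64}$.
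\end{proof}

\begin{example}
In Example~\ref{ex:cocut}, the space $V_0$ is spanned by $(1,-1,-1,1)^\top$. Sampling from $V$ with $R=(1,0,0,0)$ gives $\vec v=(0,1,1,0)^\top$. Sampling from $V_0^\perp$ with the rows $(0,1,0,0)$ and $(0,0,0,1)$ gives $\vec\mu=(1,0,1,0)^\top$. Since $\vec\mu^\top\vec v=1$ and $\vec\mu^\top\vec y_K>0$, the vector $\vec\mu$ is certified to be a normaliser.
\end{example}

\subsection{Calculating $D$-Normalisers Using Linear Programming}\label{sub:lp}

A nonnegative vector $\vec v\in V$ satisfies $\vec v_d\le\ell(\vec v)$, with equality for~$\vec m$. So $\beta$ is determined by the optimum of a linear program. Solving that program exactly with Theorem~\ref{thm:lp} could require exponentially small error, which would cost an extra polynomial factor. Instead, we use a rough solution to find a set of coordinates, and recover the exact value by linear algebra.

Let $\Pi$ be the orthogonal projection onto $V^\perp$. From $W$ compute the vector in $V$ that represents $\ell/\beta$, and scale it by a positive factor to a vector $\vec h$ with $\|\vec h\|_\infty=1$. Then
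\[[c]=k\theta\,\vec h+\Pi[c]\]
for some unknown $\theta>0$. We have $k\theta\le\|k\theta\vec h\|_2\le\|[c]\|_2\le k$, and $1=k\theta\,\vec h^\top\vec m\le k^2\theta$. Thus $k^{-2}\le\theta\le1$.

Put $\eta=1/(4k^3)$ and define two concave functions on $[0,1]^K$:
\[
\Psi(\vec v)=\vec v_d-\|\Pi\vec v\|_1-|k\vec h^\top\vec v-1|,\qquad
\Phi(\vec v)=\Psi(\vec v)+\frac1{8k}\sum_{e\in K}\min\{\vec v_e,\eta\}.
\]
The next lemma is a direct application of Theorem~\ref{thm:lp}. Its proof is in Appendix~\ref{app:lp}.

\begin{lemma}\label{lem:maximise}
One can compute deterministically, in time $k^{\wLP+o(1)}$, a point $\vec v\in[0,1]^K$ with $\Phi(\vec v)\ge\max\Phi-\eta/(64k)$.
\end{lemma}

\begin{lemma}\label{lem:support}
Let $\vec v$ be such a point, and let $T=\{e\in K\mid\vec v_e\ge\eta/2\}$. Then $T\cap c\subseteq\{d\}$, and $T$ contains every $e$ with $\vec m_e=1$.
\end{lemma}

\begin{proof}
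Since $\theta\le1$, we have
\[[c]^\top\vec v=k\theta\,\vec h^\top\vec v+[c]^\top\Pi\vec v\le\theta+|k\vec h^\top\vec v-1|+\|\Pi\vec v\|_1 .\]
Rearranging gives
\begin{equation}\label{eq:psi}
\Psi(\vec v)\le\theta-\sum_{e\in c\setminus\{d\}}\vec v_e .
\end{equation}
On the other hand, $\theta\vec m\in[0,1]^K$ and $\Psi(\theta\vec m)=\theta$, so $\max\Phi\ge\theta$. Using $\Phi\le\Psi+\eta/8$ we obtain
\[\sum_{e\in c\setminus\{d\}}\vec v_e\le\frac\eta8+\frac\eta{64k}<\frac\eta2 .\]
This proves the first claim.

For the second, suppose that $\vec m_e=1$ and $\vec v_e<\eta/2$. Let $\sigma=\eta/\theta\le1/(4k)$ and
\[\vec v\,'=(1-\sigma)\vec v+\sigma\theta\vec m .\]
By concavity and~\eqref{eq:psi}, $\Psi(\vec v\,')\ge(1-\sigma)\Psi(\vec v)+\sigma\theta\ge\Psi(\vec v)$. Now compare the sums in the definition of~$\Phi$. As $\vec v\,'_e\ge\eta$, the term for $e$ grows by more than $\eta/2$. Each other term shrinks by at most $\sigma\eta$, which amounts to at most $\eta/4$ in total. So $\Phi(\vec v\,')>\Phi(\vec v)+\eta/(32k)$, contradicting the choice of~$\vec v$.
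\end{proof}

\begin{proposition}\label{prop:lp}
Let $\kappa>\wLP$. Given $\vec y$ and $W$, a $D$-normaliser can be computed deterministically in time $O(k^\kappa)$.
\end{proposition}

\begin{proof}
Compute $T$ using Lemma~\ref{lem:maximise}. Then solve the linear system
\[\vec u\in V,\qquad\vec u_d=1,\qquad\vec u_e=0\ \text{ for all }e\notin T.\]
By Lemma~\ref{lem:support}, $\vec m$ is a solution, and every solution satisfies $\ell(\vec u)=[c]^\top\vec u=\vec u_d=1$. So the element of $W$ with first component $\vec u$ is $(\vec u,1/\beta)$. This gives $\beta$ exactly, and $(\beta/\vec y_d)[d]$ is a $D$-normaliser.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\kappa'<\kappa$ with $\kappa'>\omega$ for part~(a), and with $\kappa'>\wLP$ for part~(b). We apply the results above with $\kappa'$ in place of~$\kappa$.

For each accepting recurrent SCC $D$, compute $\vec y$, and then $W$ by Lemma~\ref{lem:W}. For~(a), use the random choice of shortcuts, followed by Proposition~\ref{prop:lattice}. For~(b), use the deterministic choice, followed by Proposition~\ref{prop:lp}. Since $k\le|D|$, either way yields a $D$-normaliser in (expected) time $\tO(|D|^{\kappa'})\subseteq O(|D|^\kappa)$.

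The SCCs are disjoint subsets of $Q\times S$, so $\sum_D|D|^\kappa\le|Q|^\kappa|S|^\kappa$. Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that, up to polylogarithmic factors, a normaliser costs no more than dense linear algebra on its SCC. In particular, the term $|\delta|^2$ can be avoided, as asked in~\cite{KW}, and so can the term $|Q|^3$. Our algorithms never form the product of the automaton with itself. They also do not produce a cut, and they take unambiguousness as a promise.

Like those of~\cite{KW}, our bounds count arithmetic operations and not bit operations. The distinction matters most in Theorem~\ref{thm:main}(b), where the Kronecker substitution creates integers of quasi-polynomial length. The random shortcuts of part~(a) have entries of polynomial length.

Part~(a) will benefit from any further improvement of~$\omega$. Part~(b) covers every exponent currently known to be achievable, but going below $9/4$ would also need faster linear programming. We do not prove a matching lower bound.

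Proposition~\ref{prop:closure} is not specific to unambiguous automata. For example, a weighted automaton is zero if and only if its initial vector is orthogonal to the closure of its final vector. Hence equivalence of integer-weighted automata with $n$ states over an alphabet $\Sigma$ can be decided with $\tO(|\Sigma|\,n^\kappa)$ arithmetic operations, whereas the standard method takes $O(|\Sigma|\,n^3)$. Can the shortcuts be found deterministically, in the same time, using only numbers of polynomial length?

\begin{thebibliography}{99}

\bibitem{ASS} M.~Agrawal, C.~Saha, and N.~Saxena. Quasi-polynomial hitting-set for set-depth-$\Delta$ formulas. In \emph{STOC}, 2013.

\bibitem{ABZ} A.~Amanov, M.~van den Berg, and J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem{CAV} C.~Baier, S.~Kiefer, J.~Klein, S.~Kl\"uppelholz, D.~M\"uller, and J.~Worrell. Markov chains and unambiguous B\"uchi automata. In \emph{CAV}, 2016.

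\bibitem{JCSS} C.~Baier, S.~Kiefer, J.~Klein, D.~M\"uller, and J.~Worrell. Markov chains and unambiguous automata. \emph{J.\ Comput.\ Syst.\ Sci.}, 136, 2023. arXiv:1605.00950.

\bibitem{vdB} J.~van den Brand. A deterministic linear program solver in current matrix multiplication time. In \emph{SODA}, 2020. arXiv:1910.11957.

\bibitem{CR} D.~Chistikov and N.~Rino. Intersecting dense automata. arXiv:2605.20421, 2026.

\bibitem{CY} C.~Courcoubetis and M.~Yannakakis. The complexity of probabilistic verification. \emph{J.\ ACM}, 42(4), 1995.

\bibitem{FSS} M.~A.~Forbes, R.~Saptharishi, and A.~Shpilka. Hitting sets for multilinear read-once algebraic branching programs, in any order. In \emph{STOC}, 2014.

\bibitem{Gie} M.~Giesbrecht. Efficient parallel solution of sparse systems of linear Diophantine equations. In \emph{PASCO}, 1997.

\bibitem{GKST} R.~Gurjar, A.~Korwar, N.~Saxena, and T.~Thierauf. Deterministic identity testing for sum of read-once oblivious arithmetic branching programs. \emph{Comput.\ Complexity}, 26, 2017.

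\bibitem{IMH} O.~H.~Ibarra, S.~Moran, and R.~Hui. A generalization of the fast LUP matrix decomposition algorithm and applications. \emph{J.\ Algorithms}, 3, 1982.

\bibitem{KG} W.~Keller-Gehrig. Fast algorithms for the characteristic polynomial. \emph{Theoret.\ Comput.\ Sci.}, 36, 1985.

\bibitem{KR} S.~Kiefer and A.~Ryzhikov. Spectral and combinatorial methods for efficiently computing the rank of unambiguous finite automata. \emph{Log.\ Methods Comput.\ Sci.}, 22(3), 2026. arXiv:2511.09703.

\bibitem{KW} S.~Kiefer and C.~Widdershoven. Efficient analysis of unambiguous automata using matrix semigroup techniques. In \emph{MFCS}, 2019. arXiv:1906.10093.

\bibitem{LG} F.~Le Gall. Powers of tensors and fast matrix multiplication. In \emph{ISSAC}, 2014.

\bibitem{LGU} F.~Le Gall and F.~Urrutia. Improved rectangular matrix multiplication using powers of the Coppersmith--Winograd tensor. In \emph{SODA}, 2018.

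\bibitem{MS} T.~Mulders and A.~Storjohann. Certified dense linear system solving. \emph{J.\ Symbolic Comput.}, 37, 2004.

\bibitem{NS} V.~Neiger and \'E.~Schost. Computing syzygies in finite dimension using fast linear algebra. \emph{J.\ Complexity}, 60, 2020.

\bibitem{OAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

\bibitem{PV} V.~Yu.~Protasov and A.~S.~Voynov. Matrix semigroups with constant spectral radius. \emph{Linear Algebra Appl.}, 513, 2017.

\bibitem{Schwartz} J.~T.~Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J.\ ACM}, 27(4), 1980.

\bibitem{Tzeng} W.-G.~Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. \emph{SIAM J.\ Comput.}, 21(2), 1992.

\bibitem{Uz} P.~Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.

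\end{thebibliography}

\appendix
\section{Missing Proofs}

\subsection{Proof From Section~\ref{sub:lattice}}\label{app:lattice}

\begin{proof}[Proof of Lemma~\ref{lem:primitive}]
The integer part of a number $x\ge0$ can be found by doubling and bisection with $O(\log(2+x))$ operations. Suppose that a given number is rational, with a numerator and denominator of $\tO(k)$ bits. Its continued fraction has $\tO(k)$ partial quotients, and their bit lengths sum to $\tO(k)$. So we can write the number in lowest terms in time $\tO(k)$. Applied to the quotient of two nonzero integers, this yields their gcd and their lcm.

Scale the spanning vector of the line so that one entry is~$1$. Every entry is then a fraction with numerator and denominator bounded by $k^{3k}$. Write each in lowest terms, and multiply the vector by the lcm of the denominators. The result has coprime integer entries. The lcm is one of these entries, so it is at most $k^{3k}$, and the same holds for all partial lcms. The total time is $\tO(k^2)$.
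\end{proof}

\subsection{Proof From Section~\ref{sub:lp}}\label{app:lp}

\begin{proof}[Proof of Lemma~\ref{lem:maximise}]
We have $\min\{x,\eta\}=\frac12(x+\eta-|x-\eta|)$. Hence, up to an additive constant, $-\Phi(\vec v)$ equals $\|H\vec v-\vec b\|_1-\vec a^\top\vec v$, where
\[
H=\begin{pmatrix}\Pi\\ k\vec h^\top\\ \frac1{16k}I\end{pmatrix},\qquad
\vec b=\begin{pmatrix}\vec0\\1\\ \frac\eta{16k}\vec1\end{pmatrix},\qquad
\vec a=[d]+\tfrac1{16k}\vec1 .
\]
The entries of $\Pi$ and $\vec h$ lie in $[-1,1]$. So on $[0,1]^K$ each entry of $H\vec v-\vec b$ has absolute value at most $2k^2$. The minimum of $\|H\vec v-\vec b\|_1-\vec a^\top\vec v$ on $[0,1]^K$ is therefore the optimum of the following program, in which all variables are nonnegative:
\begin{gather*}
\text{minimise}\quad\vec1^\top(\vec p+\vec p\,')-\vec a^\top\vec v\\
\text{subject to}\quad\vec v+\vec v\,'=\vec1,\qquad H\vec v-\vec p+\vec p\,'=\vec b,\qquad\vec p+\vec p\,'+\vec p\,''=2k^2\,\vec1 .
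\end{gather*}
The constraints are linearly independent, as the columns of $\vec v\,'$, $\vec p$ and $\vec p\,''$ show. There are $O(k)$ variables, and all coefficients and all feasible points are bounded by a polynomial in~$k$.

Let $\varepsilon'$ be any inverse polynomial in~$k$. Theorem~\ref{thm:lp} gives, in time $k^{\wLP+o(1)}$, a nonnegative point whose objective value exceeds the optimum by at most $\varepsilon'$, and which violates the constraints by at most $\varepsilon'$ in total. Its component $\vec v$ satisfies
\[\|H\vec v-\vec b\|_1\le\vec1^\top(\vec p+\vec p\,')+\varepsilon' .\]
Replace each $\vec v_e$ with $\min\{\vec v_e,1\}$. This moves $\vec v$ by at most $\varepsilon'$ in the $1$-norm, and so changes $\|H\vec v-\vec b\|_1-\vec a^\top\vec v$ by $O(k\varepsilon')$. The new point lies in $[0,1]^K$ and satisfies $\Phi(\vec v)\ge\max\Phi-O(k\varepsilon')$. Taking $\varepsilon'$ to be a sufficiently small constant multiple of $k^{-5}$ proves the lemma.
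\end{proof}

\end{document}
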